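# The star k-cycle shuffle: a second-order limit profile, and the loss and return of cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Kumari found the limit profile of the transpose top-2 with random shuffle. This shuffle is the case $k=3$ of the star $k$-cycle shuffle, and they asked what happens for $k=o(n)$. For every fixed $k$ we find the next term of the profile, which has order $(\log n)/n$. For growing $k$ we show that the Poisson profile persists while $k=o(\sqrt{n\log n})$. Cutoff then fails, and the profile is governed by a sum of Brownian cover times whose number jumps at $k=n^{3/4},n^{5/6},\dots$. Cutoff returns when $k=n^{1-o(1)}$. The results cover every $k\le n/(\log n)^{C_0}$, for an absolute constant $C_0$, and almost all remaining pairs $(k,n)$ with $k=o(n)$.

## 1. Introduction

Let $2\le k<n$, and put $h=k-1$ and $m=n-h$. Call $H=\{1,\dots,h\}$ the *hub* and $B=\{h+1,\dots,n\}$ the *bulk*. For $i\in B$ let $\omega_i=(1\;2\cdots h\;i)\in\mathfrak S_n$.

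The *star $k$-cycle shuffle* $X_t$ starts at the identity. At each step it holds with probability $\theta$. Otherwise it is multiplied by $\omega_i^{\pm1}$, with $i$ and the sign uniform. We assume $\theta=0$ or $1/(2n)\le\theta\le2/n$. Up to relabelling, $k=3$, $\theta=1/(2n-3)$ is the transpose top-2 with random shuffle, and $k=2$, $\theta=1/n$ is the star transposition shuffle.

For odd $k$, let $\pi_t$ be uniform on the alternating group. For even $k$, let $\pi_t$ be uniform on $\mathfrak S_n$ if $\theta>0$, and uniform on the permutations of sign $(-1)^t$ if $\theta=0$. The distance
$$d(t)=\|\mathcal L(X_t)-\pi_t\|_{TV}$$
is nonincreasing. Non-integer times are rounded up. With $\gamma=e^{-c}$ and $0\le\rho\le1$, define
$$\Psi_\rho(c)=\sum_{i\ge0}\frac{e^{-1}}{i!}\Big(1-\rho\,e^{-\gamma}(1+\gamma)^i\Big)_+ .$$
Thus $\Psi:=\Psi_1$ is the Poisson profile $d_{TV}(\mathrm{Poi}(1+e^{-c}),\mathrm{Poi}(1))$.

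### Previous results

* For $k=3$, Ghosh [G] proved cutoff. Ghosh and Kumari [GK] proved $d((n-\frac32)\log n+cn)\to\Psi(c)$, without a rate. Their Open Question 1 asks for cutoff and profile for star $k$-cycles with $k=o(n)$, and for "star conjugacy classes". (We read the second generator in that question as the inverse of the first, as it is for $k=3$.)
* For $k=2$, cutoff is due to Diaconis [D], using [FOW], and the profile to Nestoridi [N]. Jain and Nestoridi [JN] recently approximated the law with error $n^{-1/2+o(1)}$ and deduced a hitting-time theorem.
* For conjugacy-invariant walks, the Poisson profile is known for transpositions [T1, JS], for $k$-cycles with $k=o(n)$ [NO], and for all classes with a positive proportion of fixed points [T2].

To our knowledge, neither cutoff nor a profile was known for star $k$-cycles with $k\ge4$.

### New results

**Theorem 1.** Fix $k\ge2$ and $c\in\mathbb R$, and let $(1-\theta)t=m(\log n+c)+O(1)$. Then $d(t)=\Psi(c)+O(n^{-1/2})$. If $\gamma/\log(1+\gamma)$ is not an integer, where $\gamma=e^{-c}$, then
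$$d(t)=\Psi(c)-\Psi''(c)\,\frac{\log n}{2n}+O\Big(\frac1n\Big).\tag{1}$$

The excluded values of $c$ are the corners of $\Psi$. Elsewhere, with $\ell=\lfloor\gamma/\log(1+\gamma)\rfloor$,
$$\Psi''(c)=\gamma e^{-1-\gamma}(1+\gamma)^{\ell-1}(1+\ell\gamma-\gamma^2)/\ell!\,.$$
The time used in [GK] satisfies the hypothesis. So the exact rate in their theorem is $(\log n)/n$ outside a discrete set of $c$. For example, their shuffle has
$$d\big((n-\tfrac32)\log n\big)=\frac2e-\frac3{e^2}-\frac{\log n}{2e^2n}+O(1/n).$$

**Corollary 2 (star conjugacy classes).** Fix $k$ and a permutation $\tau$ of finitely many extra points. Consider the walk with steps $(\omega_i\tau)^{\pm1}$ and no holding. Its equilibrium is $\pi_t\otimes\nu_t$, where $\nu_t$ is uniform on $\{\tau^x:x\equiv t \bmod 2\}$. Theorem 1 holds for its distance to equilibrium.

This includes both examples in [GK], namely $(1,2,3)(4,i)$ and $(1,2,i)(4,5)$.

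Let $\Theta_r$ be the sum of $r$ independent copies of the time at which the range of standard Brownian motion reaches length 1.

**Theorem 3.** There is an absolute constant $C_0$ such that the following hold for $2\le k=k_n\le n/(\log n)^{C_0}$.

**(a)** If $k^2/(n\log n)\to\kappa\in[0,\infty)$, then
$$d(n(\log n+c))\to\Psi_\rho(c),\qquad \rho=\mathbb P(\kappa\Theta_2\le1).$$
Moreover $d(sn\log n)$ tends to $1$ for $s<1$, and to $\mathbb P(\kappa\Theta_2>s)$ for $s>1$. For $\kappa=0$ this is cutoff with the Poisson profile.

**(b)** If $k^2\gg n\log n$ and $n^{1-1/(2r-2)}\ll k\ll n^{1-1/(2r)}$ for a fixed integer $r\ge2$, then
$$d(sk^2)\to\mathbb P(\Theta_r>s)\qquad(s>0).$$

**(c)** If $k=n^{1-o(1)}$, there is cutoff at
$$t_*=\frac{k^2\log n}{4\log(n/k)} .$$

**(d)** There is cutoff if and only if
$$\min\Big\{\frac{k^2}{n\log n},\ \frac{\log(n/k)}{\log n}\Big\}\to0 .$$

In the remaining range $n/(\log n)^{C_0}<k=o(n)$ our answer is not complete. We prove the upper bound in all cases, but the lower bound only for almost all $n$.

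**Proposition 4.** If $k=n^{1-o(1)}$ and $k=o(n)$, then $d((1+\delta)t_*)\to0$ for every $\delta>0$. Now let $\theta=0$ and $h\to\infty$, and let $M=M(h)$ be integers with $h\ll M=h^{1+o(1)}$. One can remove $o(M)$ integers from $[M,2M]$ so that cutoff at $t_*$ holds for every choice of $m$ among the rest.

**Method.** In a rotating frame, the shuffle is a product of transpositions directed by a random walk on a cycle. Each time that walk covers the cycle, the excess of hub cards in the hub is multiplied by a factor of order $k/n$. After $r$ covers the excess is about $\sqrt n\,(k/n)^r$ standard deviations.

The reduced process resembles semi-random transpositions [MPS], and cover times play a related role for lamplighter walks [PR]. The approximation by planted fixed points comes from [T1, JS]. The comparison of Fourier transforms with scalars follows [N, GK].

## 2. Words and covers

First let $\theta=0$, and multiply on the left. Let $\zeta=(1\;2\cdots h)$, so that $\omega_i=\zeta\,(h\;i)$. Let $S_t$ be the number of inverse steps minus the number of direct steps. This is a simple random walk. Moving the powers of $\zeta$ to the left gives
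$$X_t=\zeta^{-S_t}(a_t\;i_t)\cdots(a_1\;i_1),\qquad a_s=\max(S_{s-1},S_s)\bmod h\in H.$$
The $i_s$ are independent, uniform on $B$, and independent of $S$. We identify the letter $a_s$ with the edge of the cycle $\mathbb Z_h$ crossed at step $s$.

For a word $w=a_1\cdots a_t$ over $H$, set
$$K_a=\frac1m\sum_{i\in B}(a\;i),\qquad K_w=K_{a_t}\cdots K_{a_1}.$$
Let $P_w$ be the probability measure $\alpha K_w$, where $\alpha\in\mathfrak S_H$. All our estimates are uniform in $\alpha$. The measure $P_w$ is supported on permutations of a single sign $\varsigma$, and $U_\varsigma$ denotes the uniform law on these.

A word *has $r$ covers* if it contains $r$ disjoint segments, each using every letter. For the random word, put $T_0=0$, and let $T_j$ be the first time by which every letter has been used after $T_{j-1}$. The *blocks* $(T_{j-1},T_j]$ are i.i.d. up to rotation, and $T_1$ is the time at which $\max S-\min S$ reaches $h$. Gambler's ruin, the Markov property and Donsker's theorem give
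$$\mathbb ET_1=\tfrac12h(h+1),\qquad \mathbb P(T_1>xh^2)\le Ce^{-x/C},\qquad T_r/h^2\Rightarrow\Theta_r\quad(h\to\infty).\tag{2}$$
The law of $\Theta_r$ has no atoms and has unbounded support [I].

With holding, $X_t$ is the walk above at an independent time $N\sim\mathrm{Bin}(t,1-\theta)$. Then $\varsigma=(-1)^{hN}$, and
$$\|\mathbb E\,U_\varsigma-\pi_t\|_{TV}\le e^{-t/n}.\tag{3}$$

## 3. Representation theory

For $\lambda\vdash n$, let $V_\lambda$ be the unitary irreducible representation, with dimension $d_\lambda$ and character $\chi_\lambda$. We always write $\lambda=(n-j,\xi)$ with $\xi\vdash j$. We use three standard facts.

* **(R1)** $\binom{n-j}{j}d_\xi\le d_\lambda\le\binom nj d_\xi$, and $\sum_{\xi\vdash j}d_\xi^2=j!$.
* **(R2)** The dimension of the subspace of $V_\lambda$ fixed by $\mathfrak S_{n-i}$ is the number of standard tableaux of shape $\lambda/(n-i)$. This is at most $\binom ij d_\xi$, with equality if $i\le n-j$.
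* **(R3)** The Jucys–Murphy element $mK_a$ commutes with $\mathfrak S_B$. On the $\mathfrak S_B$-isotypic component of type $\mu\vdash m$ in any representation, its eigenvalues are contents of boxes addable to $\mu$ [FOW]. So $\|K_a\|\le\mu^*/m$ there, where $\mu^*=\max(\mu_1,\mu_1')$.

By (R1), with $\gamma=ne^{-t/m}$,
$$\sum_{\mu\vdash m:\ \mu^*=m-s}d_\mu^2\,(\mu^*/m)^{2t}\le\frac{2\gamma^{2s}}{s!}.\tag{4}$$

Fix $\lambda$. For $A\subset[n]$ with $|A|=j$, let $V^A\subset V_\lambda$ be the subspace fixed by all permutations of $[n]\setminus A$. It has dimension $d_\xi$. Define
$$W_p=\sum_{|A\cap B|\le p}V^A,\qquad E_p=W_p\cap W_{p-1}^\perp,\qquad W_{-1}=0 .$$
By irreducibility $W_j=V_\lambda$. Writing $u=j-p$, we have
$$\dim E_p\le d_\xi\,\frac{n^ph^u}{p!\,u!}.\tag{5}$$

**Lemma 5.** Each $E_p$ is invariant under $\mathfrak S_H$ and under every $K_a$. On $E_j$, the group $\mathfrak S_H$ acts trivially and $K_a=1-j/m$. If $w$ has length $t$ and $r$ covers, and $2p+h\le m$, then
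$$\|K_w|_{E_p}\|\le\Big(1-\frac pm\Big)^t\Big(\frac{p+h}{m-p}\Big)^{r(j-p)}.$$

*Proof.* Let $v\in V^A$ with $|A\cap B|=p$. By (R2), no nonzero vector is fixed by $\mathfrak S_{n-j+1}$. Hence
$$v+\sum_{y\notin A}(x\;y)v=0\qquad(x\in A).\tag{6}$$
For $a\in H$, using (6) in the second case,
$$mK_av=\begin{cases}(m-p)v+\sum_{i\in A\cap B}(a\;i)v,&a\notin A,\\[2pt] \sum_{i\in A\cap B}(a\;i)v-v-\sum_{b\in H\setminus A}(a\;b)v,&a\in A.\end{cases}\tag{7}$$
The sum in the first line lies in $W_{p-1}$. The second line has at most $p+h$ terms, each of norm $\|v\|$ and in some $V^{A'}$ with $|A'\cap B|=p$. So $K_a$ preserves $W_p$, and it preserves $E_p$ because it is self-adjoint. The claims about $\mathfrak S_H$ and $E_j$ follow directly, since $p=j$ means $A\subset B$.

Expand $K_wv$ modulo $W_{p-1}$ using (7). A step of the first kind has weight $1-p/m$. A step of the second kind has total absolute weight at most $(1-p/m)\frac{p+h}{m-p}$. An element of $A\cap H$ stays in $A$ until its own letter occurs. So every branch of the expansion has at least $j-p$ steps of the second kind in each cover.

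This bounds the projection of $K_wv$ on $E_p$ by the asserted quantity times $\|v\|$. The projections of such vectors $v$ span $E_p$. The operator bound therefore holds up to a constant independent of the word. Apply it to $(w\bar w)^L$, where $\bar w$ is $w$ reversed. The operator of this word is $(K_w^*K_w)^L$. Taking $2L$-th roots and letting $L\to\infty$ removes the constant. ∎

## 4. The Poisson approximation

Let $F(\sigma)$ be the number of fixed points of $\sigma$, and put $g_\gamma=e^{-\gamma}(1+\gamma)^F$. Norms of functions are in $L^2$ of the uniform law on $\mathfrak S_n$ unless indicated.

**Lemma 6.** For large $n$ and all complex $|\gamma|\le\log n$,
$$\Big\|g_\gamma-\sum_\lambda d_\xi\frac{\gamma^j}{j!}\chi_\lambda\Big\|\le e^{-n}.$$

*Proof.* We have $g_\gamma=e^{-\gamma}\sum_i\gamma^i(F)_i/i!$. The falling factorial $(F)_i$ is the character of the action on injective $i$-tuples, so its multiplicities are given by (R2). Also $e^{-\gamma}\sum_i\binom ij\gamma^i/i!=\gamma^j/j!$. The error in the coefficient of $\chi_\lambda$ is therefore at most
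$$e^{|\gamma|}d_\xi\frac{|\gamma|^j}{j!}\sum_{l\ge0,\ l>n-2j}\frac{|\gamma|^l}{l!}.$$
In each term $j\ge n/4$ or $l>n/2$. By (R1), the squared errors sum to at most $e^{-(n\log n)/C}$. ∎

The numbers of even and odd derangements of $l$ points differ by $|l-1|$. Hence
$$\Big|U_\pm(F=i)-\frac{e^{-1}}{i!}\Big|\le\frac{n+1}{i!\,(n-i)!}\qquad(0\le i\le n).\tag{8}$$
In the $U_\pm$-expectations below, we may thus replace $F$ by a $\mathrm{Poi}(1)$ variable at a cost $O(e^{-n})$.

**Proposition 7.** Let $n$ be large and $h\le n^{0.55}$. Let $w$ have length $t$ and two covers, and suppose $\gamma=ne^{-t/m}\le\frac1{10}\sqrt{\log n}$. Then
$$\Big\|\frac{dP_w}{dU_\varsigma}-g_\gamma\Big\|^2_{L^2(U_\varsigma)}\le Ce^{2\gamma^2}\Big(\frac hn+\frac{h^5\log^4n}{n^3}\Big).$$

*Proof.* Decompose $f=n!P_w$ into isotypic components $f_\lambda$. By Plancherel,
$$\|f_\lambda-xd_\lambda\chi_\lambda\|^2=d_\lambda\|(\alpha K_w-x)|_{V_\lambda}\|_{HS}^2$$
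for every scalar $x$. Since $f$ lives on one sign, $f_{\lambda'}=\varsigma\,\mathrm{sgn}\cdot f_\lambda$.

Put $J=h+\lceil h\log n\rceil$. Let $f_{\rm low}$ be the sum of the components with $j\le J$, and $f_{\rm mid}$ the sum of those with $\lambda_1,\lambda_1'<n-J$. On the support of $U_\varsigma$,
$$dP_w/dU_\varsigma=f_{\rm low}+\tfrac12f_{\rm mid}.$$

Only types $\mu$ with $m-\mu^*>h\log n$ occur in $f_{\rm mid}$. Type $\mu$ occupies dimension $(n!/m!)d_\mu^2\le n^hd_\mu^2$ in the regular representation. For $s\ge\log n$ we have $\gamma^{2s}/s!\le e^{-3s}$. So (R3) and (4) give
$$\|f_{\rm mid}\|^2\le2n^h\sum_{s>h\log n}\frac{\gamma^{2s}}{s!}\le4n^{-2h}.\tag{9}$$

Set $x_p=(1-p/m)^t\le(\gamma/n)^p$ and $\beta=(J+h)/(m-J)=O(h\log n/n)$. By Lemma 5, the operator $\alpha K_w-x_j$ vanishes on $E_j$. On $E_p$ with $u=j-p\ge1$, its norm is at most $x_p\beta^{2u}+x_j$. By (R1) and (5),
$$\sum_{\lambda:\,j\le J}\|f_\lambda-x_jd_\lambda\chi_\lambda\|^2\le2\sum_{p\ge0,\,u\ge1}\frac{\gamma^{2p}}{p!}\,\frac{(nh\beta^4)^u+(h\gamma^2/n)^u}{u!}\le Ce^{2\gamma^2}\Big(nh\beta^4+\frac hn\Big).$$

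For $j\le J$, (R1) and $1-y\ge e^{-y-y^2}$ (valid for $0\le y\le\frac12$) give
$$0\le d_\xi\frac{\gamma^j}{j!}-x_jd_\lambda\le d_\xi\frac{\gamma^j}{j!}\cdot\frac{Cj^2(1+t/m)}n .$$
Since $\gamma t/m\le\gamma\log n+1$, the squares of these differences sum to at most $Ce^{2\gamma^2}n^{-2}\log^2n$. Finally $\sum_{j>J}\gamma^{2j}/j!\le2n^{-3h}$. Lemma 6 completes the proof. ∎

### Proof of Theorem 1

Condition on $N$ and $S$, and define $c'$ by $N=m(\log n+c')$. Then
$$\mathbb Ec'=c+O(1/n),\qquad\mathbb E(c'-c)^2=O(n^{-2}\log n).\tag{10}$$
Fix a small $\delta>0$. By (2) and (10), outside an event of probability $O(1/n)$, the word has two covers and $|c'-c|\le\delta$.

Proposition 7, (3) and (10) show that $\mathcal L(X_t)$ is within $O(n^{-1/2})$ of $g_{e^{-c}}\pi_t$ in $\ell^1$. With (8), this proves the first claim.

For (1), take a word as above and now write $\gamma=e^{-c'}$. Put $\phi=dP_w/dU_\varsigma$. For small $\delta$, the set $\mathcal A=\{g_\gamma>1\}=\{F>\ell\}$ does not depend on $c'$. Moreover $|g_\gamma-1|\ge\delta'$ everywhere, for a constant $\delta'>0$.

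The difference $(\phi-1)_+-(\phi-1)1_{\mathcal A}$ vanishes unless $\phi-1$ and $g_\gamma-1$ have opposite signs. In that case it equals $|\phi-1|\le(\phi-g_\gamma)^2/\delta'$. So Proposition 7 gives
$$\|P_w-U_\varsigma\|_{TV}=P_w(\mathcal A)-U_\varsigma(\mathcal A)+O(1/n).\tag{11}$$

By (9), $f_{\rm mid}$ contributes $O(1/n)$ to $P_w(\mathcal A)$. Both $\mathcal A$ and $U_\varsigma$ are conjugation invariant. We may therefore replace $f_{\rm low}$ by its projection on class functions,
$$\bar f=\sum_{\lambda:\,j\le J}\mathrm{Tr}_{V_\lambda}(\alpha K_w)\,\chi_\lambda .$$
As $h$ is fixed and $\gamma$ is bounded, Lemma 5 and (5) give
$$|\mathrm{Tr}_{V_\lambda}(\alpha K_w)-x_jd_\lambda|\le d_\xi\sum_{p+u=j,\ u\ge1}\frac{\gamma^p}{p!}\,\frac{(h\beta^2)^u+(h\gamma/n)^u}{u!}\le\frac{C^jd_\xi}{n\,j!}.$$
For $j\le J=O(\log n)$, (R1) and Taylor expansion give
$$x_jd_\lambda=d_\xi\frac{\gamma^j}{j!}\Big(1-\frac{j^2\log n}{2n}+O(j^4/n)\Big).$$
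Now $\partial_{c'}^2\gamma^j=j^2\gamma^j$, and Lemma 6 may be differentiated by Cauchy's estimate. Hence, in $L^2$,
$$\bar f=\Big(1-\frac{\log n}{2n}\partial_{c'}^2\Big)g_\gamma+O(1/n).$$
Near $c$ we have $\Psi(c')=\mathbb P(\mathrm{Poi}(1+\gamma)>\ell)-\mathbb P(\mathrm{Poi}(1)>\ell)$. By (8), both sides of (11) thus equal
$$\Psi(c')-\Psi''(c')\frac{\log n}{2n}+O(1/n).$$

By (3), up to $O(1/n)$, the distance $d(t)$ lies between $\mathbb E[P_w(\mathcal A)-U_\varsigma(\mathcal A)]$ and $\mathbb E\|P_w-U_\varsigma\|_{TV}$. Averaging with (10) proves (1). ∎

### Proof of Corollary 2

The walk is $(X_t,\tau^{-S_t})$, and the law of $\tau^{-S_t}$ is exponentially close to $\nu_t$. Its distance to $\pi_t\otimes\nu_t$ is at least $d(t)$, by projection. It is at most $\mathbb E\|P_w-U_\varsigma\|_{TV}+O(e^{-t/C})$, by conditioning on $S$. The proof above gives the same estimates for both bounds. ∎

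## 5. Long cycles: the upper bound

From now on $\varepsilon=h/m\le1/2$.

**Proposition 8.** Let $w=w'w''$, where $w'$ has $r$ covers and $\gamma=ne^{-|w''|/m}\le1$. Then
$$\|P_w-U_\varsigma\|_{TV}\le2\sqrt n\,\varepsilon^r+\gamma .$$

*Proof.* We may take $\alpha=\mathrm{id}$.

*Step 1: $w'$ mixes the hub.* The cards in the hub positions are recorded by the coset $\mathfrak S_B\sigma$. Let $\Pi$ be the average of the elements of $\mathfrak S_B$. After $w'$, the chi-square distance of this coset from uniform is
$$\sum_{\lambda:\,1\le j\le h}d_\lambda\,\mathrm{Tr}\big(K_{w'}^*K_{w'}|_{\Pi V_\lambda}\big).\tag{12}$$

Applying $\Pi$ to (6) with $x\in A\cap B$ shows that $\Pi W_p\subset W_{p-1}$ for $p\ge1$. As $\Pi$ is idempotent, $\Pi V_\lambda=W_0=\sum_{A\subset H}V^A$. By (R2) this space has dimension $\binom hjd_\xi$, so the sum is direct.

On $W_0$, formula (7) describes $j$ particles in $H$. When the letter of an occupied site occurs, its particle jumps to the same site or to a vacant one, each with weight $-1/m$.

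The word $w'\bar w'$ has $2r$ covers, so each particle jumps at least $2r$ times. A one-particle history is determined by its starting site and its landing sites. Its total absolute weight between prescribed endpoints is therefore at most
$$\sum_{l\ge2r}h^{l-1}m^{-l}\le2\varepsilon^{2r}/h .$$
A history from $A$ to $A$ acts on $V^A$ as its weight times a unitary map. Summing over $A$ and over the $j!$ matchings of endpoints bounds the trace in (12) by $d_\xi(2\varepsilon^{2r})^j$.

By (R1), the sum (12) is at most $\sum_{j\ge1}(2n\varepsilon^{2r})^j$. So the total variation distance of the coset from uniform is at most $2\sqrt n\,\varepsilon^r$.

*Step 2: $w''$ mixes the bulk.* At the cost just found, modify $P_{w'}$, keeping its sign $\varsigma'$, so that the coset is exactly uniform. Let $f$ be the new density. Decompose $f=\sum_{\mu\vdash m}f_\mu$ under the left action of $\mathfrak S_B$.

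On each coset, $f$ is a probability density on a copy of $\mathfrak S_B$. Hence $\|f_\mu\|\le d_\mu$, $f_{(m)}=1$ and $f_{(1^m)}=\varsigma'\mathrm{sgn}$. By (R3) and (4),
$$\|K_{w''}f-(1+\varsigma\,\mathrm{sgn})\|^2\le2(e^{\gamma^2}-1)\le4\gamma^2 .$$
This contributes at most $\gamma$ in total variation. ∎

## 6. Long cycles: the lower bound

In this section $\theta=0$. Our statistic is $Z(\sigma)=|\sigma(H)\cap H|$, which is unaffected by $\alpha$. Under $U_\pm$ it is hypergeometric, with mean $h^2/n$ and variance at most $h^2/n$.

Let $L_a$ act on $x\in\mathbb R^H$ by replacing $x(a)$ with $-\frac1m\sum_bx(b)$. Define
$$G_w=h^{-1}\mathbf 1^{T}L_{a_t}\cdots L_{a_1}\mathbf 1 .$$

**Lemma 9.** Under $P_w$, the statistic $Z$ has mean $h^2/n+(mh/n)G_w$ and variance at most $4h^2/m$.

*Proof.* Let $\eta_s(a)+h/n$ be the indicator that position $a$ holds a card of $H$ after $s$ transpositions. Then $\eta_0=(m/n)\mathbf 1$. The incoming card belongs to $H$ with conditional probability
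$$\frac{h-Z}m=\frac hn-\frac1m\sum_b\eta_{s-1}(b).$$
Thus $\eta_s=L_{a_s}\eta_{s-1}+D_se_{a_s}$, where the $D_s$ are martingale differences with $\mathbb ED_s^2\le\varepsilon$.

This gives the mean. It also bounds the variance by $\varepsilon\sum_sy_s(a_s)^2$, where $y_s=\mathbf 1^TL_{a_t}\cdots L_{a_{s+1}}$. From the definition of $L_a$,
$$\|y_{s-1}\|_1\le\|y_s\|_1-(1-\varepsilon)|y_s(a_s)|,\qquad\|y_{s-1}\|_\infty\le\|y_s\|_\infty+|y_s(a_s)|/m .$$
So $\sum_s|y_s(a_s)|\le2h$ and $\|y_s\|_\infty\le2$. The variance is at most $4h\varepsilon$. ∎

There is a useful description of $G_w$. Start a particle at a uniform site and read $w$ backwards. Whenever the current letter is its site, the particle jumps to a uniform site of $H$. If $\mathcal J$ is its number of jumps, then
$$G_w=\mathbb E\big[(-\varepsilon)^{\mathcal J}\mid w\big].\tag{13}$$
For the random word of length $t$, define $q$ by $T_q\le t<T_{q+1}$. Then $\mathcal J\ge q$. Put $p_w=\mathbb P(\mathcal J=q\mid w)$. We must rule out cancellation in the alternating sum (13).

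**Lemma 10.** There is an absolute constant $C_0$ with the following property. Let $h\to\infty$, and let $t\ge0$ and $Q\ge1$ be arbitrary integer sequences. On the event $q<Q$:

1. $\log(1/p_w)=O_P(Q)$;
2. if $\varepsilon Q^{C_0}\to0$, then $G_w=(-\varepsilon)^qp_w(1+o_P(1))$.

*Proof.* Continue the random word forever. Let $\mathrm{first}_j(a)$ and $\mathrm{last}_j(a)$ be the first and last occurrences of $a$ in block $j$. Let $\Omega$ be the set of letters unused in $(T_q,t]$.

**Step 1: block expansion.** For a complete block, set
$$M_j(a,b)=h^{-1}1\{\mathrm{last}_j(a)\le\mathrm{first}_j(b)\}.$$
This matrix counts the histories with exactly one jump in the block. In the matrix products below, $M_{q+1}$ denotes instead $\mathrm{diag}(1_\Omega)$, which counts the histories with no jump in $(T_q,t]$.

Summing the histories with more jumps as in Proposition 8 gives
$$G_w=(-\varepsilon)^q\,h^{-1}\mathbf 1^T(M_{q+1}+R_{q+1})\cdots(M_1+R_1)\mathbf 1,\qquad|R_j(a,b)|\le2\varepsilon/h.\tag{14}$$
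Write $p(i,l)=h^{-1}\mathbf 1^TM_l\cdots M_i\mathbf 1$, with value 1 for an empty product. Then $p_w=p(1,q+1)$, and $p(1,l)$ is nonincreasing in $l$.

**Step 2: $h/|\Omega|=O_P(1)$.** Let $\varphi(x)$ be the probability that the range of $S$ at time $x$ has length in $[(1-\delta)h,h)$. Then
$$\mathbb P(|\Omega|\le\delta h)=\sum_j\mathbb E[\varphi(t-T_j);\,T_j\le t].$$
By (2), $\varphi(x)\le Ce^{-x/(Ch^2)}$. The Brownian range has no atoms, so Donsker's theorem gives $\sup_x\varphi(x)\to0$ as $h\to\infty$ and $\delta\to0$. Each interval of length $h^2$ contains $O(1)$ of the $T_j$ in expectation. The claim follows.

**Step 3: sets that link consecutive blocks.** Let $z_j=S_{T_j}\bmod h$, and let $\Delta_j$ be the cyclic distance from $z_{j-1}$ to $z_j$. By gambler's ruin, $S_{T_1}$ takes each of the values $\pm i$ with probability $i/(h(h+1))$, for $1\le i\le h$. So each value of $z_j-z_{j-1}$ has probability $1/(h+1)$ or $2/(h+1)$.

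Call an integer $x\ge2$ *admissible* for block $j$ if both of the following hold:

* $x\le\Delta_j/4$;
* from the moment when only $x$ letters are unused in the block until $T_j$, the walk stays at distance less than $\Delta_{j+1}/2$ from $z_j$.

Let $n_j$ be the largest admissible integer, or 1 if there is none. Let $I_j$ be the set of the $n_j$ letters with the largest values of $\mathrm{first}_j$. Put $Y_j=h/n_j$.

The set $I_j$ is an arc containing the vertex $z_j$. So each of its edges has an endpoint within $\Delta_j/4$ of $z_j$. We claim that
$$\mathrm{last}_j(a)\le\mathrm{first}_j(b)\qquad(a\in I_{j+1},\ b\in I_j).\tag{15}$$
If $n_j=1$, this holds because $\mathrm{first}_j(b)=T_j$. Otherwise, $a$ has an endpoint at distance at least $\frac34\Delta_{j+1}$ from $z_j$. That endpoint is not visited in block $j$ once only $n_j$ letters remain, which proves (15).

Let $2\le x\le h/10$ and $y=\lceil\sqrt{xh}\,\rceil$. At the moment when $x$ letters remain, the walk is at an end of its range. With probability $y/(x+y)$ it then advances by $x$ before retreating by $y$. If also $\Delta_j\ge4x$ and $\Delta_{j+1}>4y$, then $x$ is admissible. Hence $\mathbb P(n_j<x)\le C\sqrt{x/h}$, and so
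$$\mathbb EY_j^{1/4}\le C.\tag{16}$$

By (15),
$$p_w\ge\frac{|\Omega\cap I_{q+1}|/h}{Y_1\cdots Y_q}\ge\frac{|\Omega|/h}{Y_1\cdots Y_{q+1}},$$
because one of $\Omega$ and $I_{q+1}$ contains the other. With Step 2 and (16), this proves assertion 1.

**Step 4: good indices.** Call block $i$ *flat* if, in its complete-block matrix, every row indexed by an edge of $z_{i-1}+[0,0.8h]$ dominates all other rows entrywise. We show that this has probability bounded below.

Scale time by $h^2$ and space by $h$. With probability bounded below, the path stays within $0.01$ of the piecewise linear function through $(0,0)$, $(1,0.9)$, $(2,-0.05)$ and $(3,1)$. On this event, let $s_1$ be a time of its minimum. Let $s_2$ be its first later return to the maximum attained before $s_1$. Then:

* every letter is used in the block after $s_1$;
* no letter appears for the first time in $(s_1,s_2]$;
* the edges of $[0,0.8h]$ are not used in the block after $s_2$.

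So each row of the matrix is supported in $\{b:\mathrm{first}_i(b)>s_1\}$, and the rows of those edges have exactly this support. The block is flat.

Call $i\ge1$ *good* if block $i$ is flat and $z_{i+1}\in z_{i-1}+[0.3h,0.5h]$. Also call $0$ good. For large $h$, each index is good with probability at least some $c_1>0$. For good $i\ge1$ we have $I_{i+1}\subset z_{i-1}+[0,0.8h]$.

Let $i(j)$ be the largest good index below $j$. Put $\Gamma_j=Y_{i(j)+1}\cdots Y_{j+1}$ and $\Gamma_0=1$. Both $Y_i$ and the goodness of $i$ depend only on the increments in blocks $i$ and $i+1$. Separate even and odd indices and use Cauchy–Schwarz. For $b>0$ this gives
$$\mathbb E\Gamma_j^{b}\le\sum_{x\ge1}(1-c_1)^{(x-1)/4}\,(\mathbb EY_1^{4b})^{(x+1)/4}.$$
By (16), $\mathbb EY_1^{4b}\le C^{16b}$ for $b\le1/16$. So the series is bounded for a small absolute $b$. Set $C_0=1/b$. Then
$$\sum_{j\le Q}\Gamma_j\le\Big(\sum_{j\le Q}\Gamma_j^b\Big)^{1/b}=O_P(Q^{C_0}).\tag{17}$$

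**Step 5: gluing.** We claim that for $1\le j\le q$ and $j\le l\le q+1$,
$$p(1,j-1)\,p(j+1,l)\le\Gamma_j\,p(1,l).\tag{18}$$
Let $u_s=M_s\cdots M_1\mathbf 1$ and $i=i(j)$. Since $i$ is good, $u_i$ attains its maximum at every point of $I_{i+1}$. There it is at least its mean $p(1,i)\ge p(1,j-1)$. By (15),
$$u_j\ge\frac{p(1,j-1)}{Y_{i+1}\cdots Y_j}\quad\text{on }I_{j+1}.$$
The row vector $v=\mathbf 1^TM_l\cdots M_{j+1}$ has mean $p(j+1,l)$. Its entry $v(a)$ is a nondecreasing function of $\mathrm{first}_{j+1}(a)$. Hence
$$h^{-1}\sum_{a\in I_{j+1}}v(a)\ge p(j+1,l)/Y_{j+1}.$$
Since $p(1,l)=h^{-1}vu_j$, this proves (18).

We also need the case $j=l=q+1$. Apply (18) with $j=q$ and $l=q+1$, and use $p(1,q)\le p(1,q-1)$. This gives (18) for $j=l=q+1$, with $\Gamma_qh/|\Omega|$ in place of $\Gamma_{q+1}$. If $q=0$, that inequality is immediate. We make this replacement from now on.

**Step 6: conclusion.** Expand the product in (14). The term with remainders at $j_1<\dots<j_s$ is at most, in absolute value,
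$$(2\varepsilon)^s\,p(1,j_1-1)\,p(j_1+1,j_2-1)\cdots p(j_s+1,q+1).$$
By repeated use of (18), this is at most $p_w\prod_{x\le s}2\varepsilon\Gamma_{j_x}$. Therefore
$$\Big|\frac{G_w}{(-\varepsilon)^qp_w}-1\Big|\le\exp\Big(2\varepsilon\sum_{j\le q+1}\Gamma_j\Big)-1 .$$
Step 2 and (17) give assertion 2. ∎

**Proposition 11.** Suppose $h\to\infty$ and $\varepsilon Q^{C_0}\to0$. Suppose also that $\Lambda=\sqrt n\,\varepsilon^{Q-1}$ satisfies $Q^{-1}\log\Lambda\to\infty$. Let
$$\mathcal D=\{|Z-h^2/n|\ge\sqrt\Lambda\;h/\sqrt n\}.$$
Then $U_\pm(\mathcal D)\to0$ and $\sup_t\mathbb P(t<T_Q,\ X_t\notin\mathcal D)\to0$.

*Proof.* The first claim is Chebyshev's inequality. For any sequence $t$, Lemma 10 gives, on the event $t<T_Q$,
$$\sqrt n\,|G_w|\ge\Lambda e^{-O_P(Q)}\gg\sqrt\Lambda .$$
Now apply Lemma 9 and Chebyshev's inequality conditionally on $w$. ∎

## 7. Proofs of Theorem 3 and Proposition 4

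We allow holding again. Proposition 11 is uniform in time, so it applies at the independent time $N$. At all times considered below, $N/t\to1$ in probability.

Suppose that, for constants $r$, $\rho$ and $\gamma\ge0$, the following hold:

* $\mathbb P(T_r\le N\mid N)\to\rho$ in probability;
* on $\{T_r\le N\}$, $\|P_w-g_\gamma U_\varsigma\|_{\ell^1}\to0$ in probability;
* $\mathbb P(N<T_r,\ X_t\notin\mathcal D)\to0$ for sets $\mathcal D$ with $U_\pm(\mathcal D)\to0$.

The sign $\varsigma$ depends only on $N$. So by (3), outside $\mathcal D$ the law of $X_t$ is within $o(1)$ of $\rho g_\gamma\pi_t$ in $\ell^1$. By (8),
$$d(t)=\sum_\sigma\big(\pi_t(\sigma)-\mathbb P(X_t=\sigma)\big)_+\to\sum_{i\ge0}\frac{e^{-1}}{i!}\big(1-\rho e^{-\gamma}(1+\gamma)^i\big)_+ .\tag{19}$$
For $\gamma=0$ the limit is $1-\rho$.

**Part (a).** Take $r=2$ and $t=n(\log n+c)$. Since $h\log n=o(n)$, we have $ne^{-N/m}\to e^{-c}$ in probability. The first two conditions follow from (2) and Proposition 7.

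If $\kappa=0$, then $\rho=1$ and we take $\mathcal D=\emptyset$. If $\kappa>0$, then $\sqrt n\,\varepsilon\to\infty$, and Proposition 11 applies with $Q=2$. So (19) gives $\Psi_\rho(c)$.

For $t=sn\log n$ with $s>1$, the same argument applies with $\gamma=0$ and $\rho=\mathbb P(\kappa\Theta_2\le s)$. For $s<1$, use the monotonicity of $d$ and $\Psi_\rho(-\infty)=1$.

**Part (b).** The hypotheses say that $\sqrt n\,\varepsilon^r\to0$ and $\sqrt n\,\varepsilon^{r-1}\to\infty$. Let $t=sk^2$. Since $m\log n=o(h^2)$, (2) shows that $T_r\le N<T_r+2m\log n$ has probability $o(1)$. Proposition 8, and Proposition 11 with $Q=r$, verify the conditions of (19) with $\gamma=0$ and $\rho=\mathbb P(\Theta_r\le s)$.

**Part (c).** Let $r_*=\log n/(2\log(1/\varepsilon))$. Then $r_*\to\infty$, $r_*=o(\log n)$ and $t_*\sim r_*h^2/2$. By (2) and Chebyshev's inequality, $T_r/(rh^2/2)\to1$ in probability whenever $r\to\infty$. Fix a small $\delta>0$.

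For $r=\lceil(1+\delta)r_*\rceil$ we have $\sqrt n\,\varepsilon^r\le n^{-\delta/2}$. At time $(1+2\delta)t_*$, we have $N\ge T_r+2m\log n$ with probability tending to 1. Proposition 8 gives $d((1+2\delta)t_*)\to0$. This argument needs only $k=o(n)$ and $k=n^{1-o(1)}$, so it also proves the first claim of Proposition 4.

For $Q=\lceil(1-\delta)r_*\rceil$ we have $\Lambda\ge n^{\delta/2}$. Also $\varepsilon Q^{C_0}\to0$, because $k\le n/(\log n)^{C_0}$. At time $(1-2\delta)t_*$, we have $N<T_Q$ with probability tending to 1. Proposition 11 gives $d((1-2\delta)t_*)\to1$.

**Part (d).** Suppose the minimum tends to 0. Every subsequence then has a further subsequence covered by (a) with $\kappa=0$ or by (c). So there is cutoff.

Otherwise, along a subsequence, $h^2\ge\delta n\log n$ and $h\le n^{1-\delta}$ for some $\delta>0$. Fix $r>1/(2\delta)$. Proposition 11 with $Q=1$ and Proposition 8 give, for every $s>0$,
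$$0<\mathbb P(\Theta_1>s)\le\liminf d(sh^2)\le\limsup d(sh^2)\le\mathbb P(\Theta_r>s-2/\delta).$$
Thus the mixing time is $O(h^2)$, but $d(sh^2)$ does not tend to 0 for any fixed $s$. There is no cutoff. ∎

**The lower bound in Proposition 4.** As $m$ ranges over $[M,2M]$, both $r_*$ and $t_*$ change by a factor $1+o(1)$. Fix a small $\delta>0$. Compute $Q=\lceil(1-\delta)r_*\rceil$ and $t=\lceil(1-2\delta)t_*\rceil$ at $m=M$. The law of the word does not depend on $m$, and $q<Q$ with probability tending to 1.

By (13), $G_w=(-\varepsilon)^q\psi(-h/m)$ for a polynomial $\psi$ that does not depend on $m$. It satisfies $\psi(0)=p_w$, and $|\psi|\le1$ on the unit disc. Put $R=h/M$, so $2R\le1/2$ for large $h$.

By Jensen's formula, $\psi$ has at most $\log_2(1/p_w)$ zeros $z_0$ with $|z_0|<2R$. Divide $\psi$ by their Blaschke product for that disc, and apply Harnack's inequality to minus the logarithm of the modulus of the quotient. For $|z|\le R$ this gives
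$$\log\frac1{|\psi(z)|}\le3\log\frac1{p_w}+\sum_{z_0}\log\frac{3R}{|z-z_0|}.$$
The points $-h/m$ are at least $R/(4M)$ apart. Discard the one nearest to each zero. Over the remaining points, each term $\log(3R/|z-z_0|)$ sums to $O(M)$.

By Lemma 10(1) and Markov's inequality, the proportion of $m\in[M,2M]$ with $|\psi(-h/m)|<M^{-\delta/4}$ is therefore $O_P(Q/\log M)=o_P(1)$. By Fubini's theorem, after removing $o(M)$ values of $m$, we have
$$\sqrt n\,|G_w|\ge n^{\delta/4-o(1)}$$
with probability tending to 1, uniformly in the remaining $m$.

Lemma 9, applied to the event $|Z-h^2/n|\ge n^{\delta/8}h/\sqrt n$, now gives $d(t)\to1$. Letting $\delta\to0$ sufficiently slowly yields a single exceptional set of size $o(M)$. ∎
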